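\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\dH}{d_{\mathrm{H}}}

\begin{document}

\title{The Gurarij Space Has Finite Scott Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gurarij space $\bbG$ has Scott rank at most $5$ in the first order language of metric spaces. In fact, if two tuples from $\bbG$ cannot be distinguished in four rounds of the Ehrenfeucht-Fra\"iss\'e game, then an autoisometry of $\bbG$ takes one to the other.

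The proof rests on a solution of the isometric extension problem for $\bbG$. A linear isometry between finite dimensional subspaces of $\bbG$ extends to a linear autoisometry if and only if the two subspaces have isomorphic boundaries over it. The boundary of a subspace consists of the functionals that norm its unit vectors, together with the way in which sets of Hahn-Banach extensions accumulate on these functionals.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Two finite configurations in a metric space may have the same distances and still lie in different positions inside the space. The Scott analysis measures how many quantifiers are needed to see the difference. Tuples $\bar a$ and $\bar b$ satisfy $\bar a \sim_0 \bar b$ if they have the same distances. They satisfy $\bar a \sim_{\alpha+1} \bar b$ if any point added to one of them can be answered by a point added to the other so that the longer tuples are $\sim_\alpha$-related. Roughly, the Scott rank of the space is the stage at which these relations stop getting finer. (See Definition \ref{scott rank}.)

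Fokina, Friedman, Koerwien, and Nies \cite{FFKN} bounded the Scott rank of compact metric spaces by $\omega+1$, in the convention used here, and asked whether every Polish metric space has countable Scott rank. Doucha \cite{Doucha} obtained the general bound $\omega_1$. Chan \cite{Chan} gave effective countable bounds for proper spaces and for rigid spaces. T\"ornquist \cite{Tornquist} has since constructed a Polish metric space of uncountable Scott rank. It remains to understand whether this phenomenon occurs among the spaces studied in analysis.

\begin{question}\label{main question}
Does every separable Banach space have countable Scott rank? In particular, does the Gurarij space?
\end{question}

The Gurarij space $\bbG$ \cite{Gurarij} is the counterpart among Banach spaces of the Urysohn space, and it is a natural test case. Every linear isometry between finite dimensional subspaces of $\bbG$ can be approximated by autoisometries \cite{KS}. Thus $\bbG$ is very simple for the metric Scott analysis of \cite{BDNT}, which concerns closures of orbits. The first order Scott analysis concerns the orbits themselves, and these are complicated: the orbit equivalence relation on the unit sphere is not Borel (see Remark \ref{not borel}). Moreover, the spaces treated in \cite{Chan} have locally compact isometry groups, and $\bbG$ does not.

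This paper answers the second part of Question \ref{main question} with a finite bound. The first part is not settled here.
\\*
\\*\noindent\textbf{Theorem \ref{rank theorem}.}
\textit{If $\bar a$ and $\bar b$ are tuples from $\bbG$ and $\bar a \sim_4 \bar b$, then there is an autoisometry of $\bbG$ taking $\bar a$ to $\bar b$. Hence $\SR(\bbG) \leq 5$.}
\\*
\\*\indent To prove this, one needs to know exactly which partial isometries of $\bbG$ extend. Gurarij \cite{Gurarij} showed that some do not. Lusky \cite{Lusky76} showed that the smooth points of the unit sphere form one orbit. Fonf and Wojtaszczyk \cite{FW} generalized this to finite dimensional subspaces under a smoothness hypothesis, and Ben Yaacov and Henson \cite{BH} studied the generic orbits of embeddings. There are also homogeneity theorems for faces of the dual ball of $\bbG$ and of the Poulsen simplex; see \cite{Lusky77}, \cite{LOS}, and \cite{Lupini}.

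The criterion proved here applies to every finite dimensional subspace $E \subseteq \bbG$, in any position. Let $K$ be the dual ball of $\bbG$. For $\chi$ in the dual ball of $E$, let $K_\chi$ be the set of extensions of $\chi$ that belong to $K$. The invariant has two parts. The first is the closed convex hull of the union of the $K_\chi$ with $\|\chi\| = 1$. The second records the limits of the sets $K_\chi$ as $\|\chi\|$ tends to $1$. A map preserving both parts is called a boundary isomorphism (Definition \ref{boundary isomorphism}).
\\*
\\*\noindent\textbf{Theorem \ref{extension theorem}.}
\textit{A linear isometry $u$ between nonzero finite dimensional subspaces of $\bbG$ extends to a linear autoisometry of $\bbG$ if and only if there is a boundary isomorphism over $u$. Every boundary isomorphism over $u$ is induced by such an extension.}
\\*
\\*\indent Section \ref{basics} defines the Scott rank and puts the defining property of $\bbG$ in the dual form that will be used. Section \ref{linear} shows that, in any normed space, two rounds of the game determine the norms of all linear combinations. As in Figiel's theorem on isometric embeddings \cite{Figiel}, functionals are recovered from distances to remote smooth points.

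Section \ref{boundaries} defines boundaries and proves the lemma that drives the extension theorem. The overall scheme is the approximate back-and-forth of Kubi\'s and Solecki \cite{KS}. In that scheme, all previously chosen vectors are perturbed at each step. Here the subspace $E$ must not move at all, and the boundary isomorphism supplies the control needed to keep it fixed.

The existence of a boundary isomorphism is a statement about infinite dimensional objects, so Theorem \ref{extension theorem} alone gives no bound on the rank. Section \ref{naming} shows that a single vector $c$ can be used to name a dense sequence of functionals in the boundary of $E$. Once Player 1 has played $c$, any response of Player 2 that survives three more rounds determines an entire boundary isomorphism. Section \ref{main results} proves the two theorems.

\section{Basics}\label{basics}

A metric space is regarded as a first order structure with the relations $d(x,y) < q$ and $d(x,y) > q$ for positive rational $q$. An autoisometry is a bijective isometry of a space with itself.

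\begin{definition}\label{scott rank}
Let $\bar a$ and $\bar b$ be finite tuples of the same length from a metric space $M$.

$\bar a \sim_0 \bar b$ means that $d(a_i,a_j) = d(b_i,b_j)$ for all $i$ and $j$.

$\bar a \sim_{\alpha+1} \bar b$ means that for each $x \in M$ there is a $y \in M$ with $\bar a x \sim_\alpha \bar b y$, and for each $y \in M$ there is an $x \in M$ with $\bar a x \sim_\alpha \bar b y$.

At a limit ordinal, $\sim_\alpha$ is the intersection of the earlier relations.

Following \cite{Chan}, $\SR(\bar a,\bar b)$ is the least $\alpha$ for which $\bar a \sim_\alpha \bar b$ fails, and is $\infty$ if there is none. $\SR(\bar a)$ is the supremum of the values $\SR(\bar a,\bar b)$ other than $\infty$. $\SR(M)$ is the supremum of the ordinals $\SR(\bar a) + 1$.
\end{definition}

Each $\sim_\alpha$ is an equivalence relation, and a tuple is $\sim_\alpha$-related to its image under any autoisometry.

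All normed spaces are real, and dual balls carry the weak$^*$ topology. The space $\bbR^n$ has the maximum norm, and $\dH$ is the associated Hausdorff distance. For a tuple $\bar x = (x_0,\dots,x_{n-1})$, a functional $\varphi$, and a set $A$ of functionals, write
$$\|\bar x\| = \max_{i<n} \|x_i\|, \qquad \varphi(\bar x) = (\varphi(x_0),\dots,\varphi(x_{n-1})), \qquad A(\bar x) = \{\varphi(\bar x) : \varphi \in A\}.$$
If $K$ is the dual ball, then $K(\bar x)$ is the compact convex set whose support function is $t \mapsto \|\sum t_i x_i\|$. A functional $\varphi \in K$ \emph{norms} $x$ if $\varphi(x) = \|x\|$.

\begin{definition}\label{gurarij}
The Gurarij space $\bbG$ is a separable Banach space with the following property. Suppose $F \subseteq \bbG$ is a finite dimensional subspace, $F_1$ is a finite dimensional normed space containing $F$ isometrically, and $\theta > 0$. Then there is a linear map $T : F_1 \to \bbG$ which is the identity on $F$ and satisfies
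$$(1+\theta)^{-1}\|v\| \leq \|Tv\| \leq (1+\theta)\|v\| \quad\text{for all } v \in F_1.$$
\end{definition}

Such a space exists \cite{Gurarij} and is unique up to linear isometry \cite{Lusky76}. The property will be used only through the next fact.

\begin{fact}\label{realization}
Let $K$ be the dual ball of $\bbG$, let $F \subseteq \bbG$ be a finite dimensional subspace, and let $\theta > 0$. Let $P \subseteq K \times \bbR^n$ be a compact, convex, symmetric set which projects onto $K$. Then there is a $\bar z \in \bbG^n$ such that the sets
$$P_F = \{(\psi|_F, s) : (\psi,s) \in P\} \quad\text{and}\quad Q = \{(\psi|_F,\psi(\bar z)) : \psi \in K\}$$
satisfy $(1+\theta)^{-1} P_F \subseteq Q \subseteq (1+\theta) P_F$.
\end{fact}

\begin{proof}
The support function of $P_F$ is
$$p(f,t) = \max\Big\{\psi(f) + \sum_{i<n} t_i s_i : (\psi,s) \in P\Big\}.$$
This is a seminorm on $F \times \bbR^n$, and $p(f,0) = \|f\|$ because $P$ projects onto $K$. The quotient $F_1$ of $F \times \bbR^n$ by the kernel of $p$ therefore contains $F$ isometrically. Take $T$ as in Definition \ref{gurarij}, and let $z_i$ be the image under $T$ of the class of the $i$-th coordinate vector of $\bbR^n$. The support function of $Q$ is $(f,t) \mapsto \|f + \sum t_i z_i\|$. It lies between $(1+\theta)^{-1}p$ and $(1+\theta)p$, which gives the inclusions.
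\end{proof}

\section{Distances and Linear Combinations}\label{linear}

The language of metric spaces has no symbols for the vector space operations. The following two facts recover them with two quantifiers.

\begin{fact}\label{positive combinations}
Let $X$ be a normed space, let $p, a_0,\dots,a_{n-1} \in X$, and let $\mu_0,\dots,\mu_{n-1} \geq 0$. Then
$$\Big\|\sum_{i<n} \mu_i(a_i - p)\Big\| = \sup_{x \in X} \sum_{i<n} \mu_i\big(\|x - p\| - \|x - a_i\|\big).$$
\end{fact}

\begin{proof}
Translating, one may assume that $p = 0$. Let $v = \sum \mu_i a_i$. If $\varphi$ norms $x$, then $\|x\| - \|x - a_i\| \leq \varphi(a_i)$. Hence the sum on the right is at most $\varphi(v) \leq \|v\|$.

For the other inequality, let $V$ be the span of the $a_i$, which may be assumed nonzero. The norm of $V$ is a convex function on a finite dimensional space, so it is differentiable at a dense set of points $w \in V$. Let $\varphi_w$ be its derivative at such a point. Then $\varphi_w$ norms $w$, and
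$$\lim_{r \to \infty} \sum_{i<n} \mu_i\big(\|rw\| - \|rw - a_i\|\big) = \varphi_w(v) \geq \|w\| - \|v - w\|.$$
Now let $w$ tend to $v$.
\end{proof}

\begin{fact}\label{linear combinations}
Let $\bar a$ and $\bar b$ be tuples from a normed space with $a_0 = b_0 = 0$ and $\bar a \sim_2 \bar b$. Then $\|\sum \lambda_i a_i\| = \|\sum \lambda_i b_i\|$ for all real coefficients $\lambda_i$.
\end{fact}

\begin{proof}
By changing $\lambda_0$, one may assume that $\sum \lambda_i = 0$. After discarding the trivial case and rescaling, $\lambda_i = \mu_i - \nu_i$ where $\mu_i,\nu_i \geq 0$ and $\sum \mu_i = \sum \nu_i = 1$.

Let $p = \sum \nu_i a_i$ and choose $q$ with $\bar a p \sim_1 \bar b q$. The right side of the formula in Fact \ref{positive combinations} depends only on the $\sim_1$-class of $\bar a p$. With the coefficients $\nu_i$, this gives $\|\sum \nu_i(b_i - q)\| = 0$, so $q = \sum \nu_i b_i$. With the coefficients $\mu_i$, it gives
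$$\Big\|\sum \lambda_i a_i\Big\| = \Big\|\sum \mu_i(a_i - p)\Big\| = \Big\|\sum \mu_i(b_i - q)\Big\| = \Big\|\sum \lambda_i b_i\Big\|. \qedhere$$
\end{proof}

\section{Boundaries of Subspaces}\label{boundaries}

\begin{definition}\label{boundary}
Let $X$ be a copy of $\bbG$ with dual ball $K$, and let $E \subseteq X$ be a nonzero finite dimensional subspace. For $\chi \in E^*$ with $\|\chi\| \leq 1$ and for $\delta > 0$, let
$$K_\chi = \{\varphi \in K : \varphi|_E = \chi\}, \qquad L = \{\varphi \in K : \|\varphi|_E\| = 1\}, \qquad L_\delta = \{\varphi \in K : \|\varphi|_E\| \geq 1 - \delta\}.$$
Let $H$ be the closed convex hull of $L$.
\end{definition}

All these sets are compact, and the sets $K_\chi$ are nonempty by the Hahn-Banach theorem. Since $L = \bigcap_\delta L_\delta$, every open subset of $K$ which contains $L$ contains some $L_\delta$.

The nonempty compact subsets of $K$ form a compact metrizable space in the Vietoris topology. If $\|\chi_n\| \to 1$ and $K_{\chi_n} \to C$ in this topology, then $C$ is a convex subset of $L$. Also, $K_{\chi_n}(\bar x) \to C(\bar x)$ for every tuple $\bar x$.

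Let $u$ be a linear isometry between two nonzero finite dimensional subspaces of $\bbG$. It is convenient to identify the domain and range of $u$ by means of $u$. Thus one has two copies $X$ and $X'$ of $\bbG$ which contain a common subspace $E$. Extending $u$ means finding a surjective linear isometry $X \to X'$ that fixes $E$ pointwise. The sets associated with $X'$ are denoted by $K'$, $K'_\chi$, $L'$, $L'_\delta$, and $H'$.

\begin{definition}\label{boundary isomorphism}
A \emph{boundary isomorphism} over $u$ is a map $h : H' \to H$ with the following properties:

(i) $h$ is an affine homeomorphism and $h(0) = 0$.

(ii) $h(\psi)|_E = \psi|_E$ for all $\psi \in H'$.

(iii) If $\|\chi_n\| \to 1$, $K_{\chi_n} \to C$, and $K'_{\chi_n} \to C'$, then $h[C'] = C$.
\end{definition}

By (ii), $h[L'] = L$. The inverse of $h$ is a boundary isomorphism over $u^{-1}$, so the roles of $X$ and $X'$ are symmetric. For the rest of this section, fix a boundary isomorphism $h$.

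\begin{definition}\label{errors}
For tuples $\bar x$ from $X$ and $\bar y$ from $X'$ of the same length, let
$$\alpha(\bar x,\bar y) = \sup_{\|\chi\| \leq 1} \dH\big(K_\chi(\bar x), K'_\chi(\bar y)\big), \qquad \beta(\bar x,\bar y) = \max_{\psi \in L'} \|h(\psi)(\bar x) - \psi(\bar y)\|.$$
The pair $(\bar x,\bar y)$ is an \emph{$\varepsilon$-approximation} if both numbers are less than $\varepsilon$. The pair of empty tuples is an $\varepsilon$-approximation for every $\varepsilon > 0$.
\end{definition}

The number $\alpha$ only compares functionals that agree exactly on $E$. Hence, for all $e \in E$ and all real $t_i$,
\begin{equation}\label{norm estimate}
\Big|\, \big\|e + \textstyle\sum t_i x_i\big\| - \big\|e + \sum t_i y_i\big\| \,\Big| \leq \alpha(\bar x,\bar y) \sum |t_i|.
\end{equation}

\begin{fact}\label{near the boundary}
Let $\bar x$ be a tuple from $X$ and let $\eta > 0$. There are a tuple $\bar r$ from $X'$ and a $\delta > 0$ such that $\beta(\bar x,\bar r) < \eta$, and $\dH(K_\chi(\bar x), K'_\chi(\bar r)) < \eta$ whenever $1 - \delta \leq \|\chi\| \leq 1$.
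\end{fact}

\begin{proof}
Every continuous affine function on the compact convex set $H'$ is a uniform limit of functions $\psi \mapsto \psi(r) + k$ with $r \in X'$ and $k \in \bbR$ (see \cite{Phelps}, Section 4). The functions $\psi \mapsto h(\psi)(x_i)$ vanish at $0 \in H'$, so for them the constants $k$ can be omitted. This gives $\bar r$ with $\beta(\bar x,\bar r) < \eta$.

Suppose no $\delta$ works. Then there are $\chi_n$ with $\|\chi_n\| \to 1$ and $\dH(K_{\chi_n}(\bar x), K'_{\chi_n}(\bar r)) \geq \eta$. Along a subsequence, $K_{\chi_n} \to C$ and $K'_{\chi_n} \to C' \subseteq L'$. Thus $\dH(C(\bar x), C'(\bar r)) \geq \eta$. But $C = h[C']$ by (iii), so this distance is at most $\beta(\bar x,\bar r)$. This is a contradiction.
\end{proof}

The next lemma lengthens an approximation and makes it as accurate as desired. The new tuple is made to follow $\bar r$ on functionals close to $L'$. On the remaining functionals, convexity absorbs the error coming from Fact \ref{realization}.

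\begin{lemma}\label{correction}
Let $m \leq n$, and let $\pi$ denote restriction to the first $m$ coordinates. Suppose $\bar x \in X^n$, $\bar y \in (X')^m$, and $(\pi\bar x,\bar y)$ is an $\varepsilon$-approximation. Then for every $\varepsilon' > 0$, there is a $\bar z \in (X')^n$ such that $(\bar x,\bar z)$ is an $\varepsilon'$-approximation and $\|\pi\bar z - \bar y\| \leq 6\varepsilon$.
\end{lemma}

\begin{proof}
Fix $\eta > 0$ with $\eta < \varepsilon$ and $5\eta < \varepsilon'$. Take $\bar r$ and $\delta$ from Fact \ref{near the boundary}. For $\psi \in L'$, comparing with $h(\psi)(\pi\bar x)$ shows that $\|\psi(\pi\bar r) - \psi(\bar y)\| < 2\varepsilon$. By decreasing $\delta$, one may assume that $\delta < 1$ and
\begin{equation}\label{r and y}
\|\psi(\pi\bar r) - \psi(\bar y)\| < 2\varepsilon \quad\text{for all } \psi \in L'_\delta.
\end{equation}
Let $M = (1 + \|\bar x\| + \|\bar r\|)/\delta$ and $D = \{(\varphi|_E,\varphi(\bar x)) : \varphi \in K\}$. Let $P$ be the set of $(\psi,s) \in K' \times \bbR^n$ such that

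(I) $(\psi|_E, s) \in D$,

(II) $\|\pi s - \psi(\bar y)\| \leq 3\varepsilon$,

(III) $\|s - \psi(\bar r)\| \leq \eta + M(1 - \|\psi|_E\|)$.

\noindent The set $P$ is compact, convex, and symmetric.

Claim: $P$ projects onto $K'$, and $(\psi,s) \mapsto (\psi|_E,s)$ maps $P$ onto $D$.

To see this, fix $\chi$ with $\|\chi\| \leq 1$. One must show that every $\psi \in K'_\chi$ has a partner $s \in K_\chi(\bar x)$ for which (II) and (III) hold, and that every $s \in K_\chi(\bar x)$ has such a partner $\psi \in K'_\chi$. If $\|\chi\| \geq 1 - \delta$, then in either direction the partner can be chosen with $\|s - \psi(\bar r)\| < \eta$. This gives (III), and together with (\ref{r and y}) it gives (II). If $\|\chi\| < 1 - \delta$, use $\alpha(\pi\bar x,\bar y) < \varepsilon$ to choose the partner with $\|\pi s - \psi(\bar y)\| < \varepsilon$. This gives (II), and (III) holds because its right side exceeds $\|\bar x\| + \|\bar r\|$. The claim is proved.

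Choose $\rho$ with $0 < \rho \leq \delta$ and $M\rho \leq \eta$. Then choose $\theta$ with $0 < \theta \leq \rho$ and $6\|\bar x\|\theta/\rho \leq \eta$. Apply Fact \ref{realization} in $X'$ to $P$, $\theta$, and the span $F$ of $E$, $\bar y$, and $\bar r$. Let $\bar z$ be the resulting tuple. The inclusion $Q \subseteq (1+\theta)P_F$ and (II) give $\|\pi\bar z - \bar y\| \leq 3(1+\theta)\varepsilon \leq 6\varepsilon$. The same inclusion and (III) give
$$\|\psi(\bar z) - \psi(\bar r)\| \leq (1+\theta)\eta + M(1 + \theta - \|\psi|_E\|) \quad\text{for all } \psi \in K'.$$
For $\psi \in L'_\rho$, the right side is at most $2\eta + 2M\rho \leq 4\eta$. By the choice of $\bar r$, it follows that $\beta(\bar x,\bar z) \leq 5\eta$, and that $\dH(K_\chi(\bar x), K'_\chi(\bar z)) \leq 5\eta$ whenever $\|\chi\| \geq 1 - \rho$.

It remains to consider $\|\chi\| < 1 - \rho$. Let $D' = \{(\psi|_E,\psi(\bar z)) : \psi \in K'\}$. By the claim and Fact \ref{realization},
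$$(1+\theta)^{-1} D \subseteq D' \quad\text{and}\quad (1+\theta)^{-1} D' \subseteq D.$$
In particular, the second coordinate of any point of $D \cup D'$ has norm at most $2\|\bar x\|$. Put
$$\lambda = \frac{\theta}{\rho} \quad\text{and}\quad \chi_1 = \frac{1+\rho}{1+\theta}\,\chi.$$
Then $\theta \leq \lambda \leq 1$, $\|\chi_1\| \leq 1$, and $\chi = (1-\lambda)(1+\theta)^{-1}\chi + \lambda\chi_1$. Let $s \in K_\chi(\bar x)$, and choose any $s_1 \in K'_{\chi_1}(\bar z)$. Since $D'$ is convex,
$$s' = (1-\lambda)(1+\theta)^{-1} s + \lambda s_1$$
belongs to $K'_\chi(\bar z)$. Moreover,
$$\|s - s'\| \leq (\lambda + \theta)\|s\| + \lambda\|s_1\| \leq 6\lambda\|\bar x\| \leq \eta.$$
The same argument applies with $D$ and $D'$ exchanged. Hence $\dH(K_\chi(\bar x), K'_\chi(\bar z)) \leq \eta$ for these $\chi$, and so $\alpha(\bar x,\bar z) \leq 5\eta < \varepsilon'$.
\end{proof}

\section{Naming Functionals}\label{naming}

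In this section, $X$, $E$, $K$, and $L$ are as in Definition \ref{boundary}. For $x \in X$, let $|x|_L = \max_{\varphi \in L} |\varphi(x)|$.

The goal is to find one vector $c$ so that the functionals norming suitable vectors of $E + \bbR c$ follow a prescribed sequence in $L$. The vector is built by successive perturbations, each of which handles one term of the sequence. Keeping $|c|_L$ small at each stage is what allows the next perturbation to be small. In the following lemma, it is important that $t$ and $\gamma$ do not depend on $\eta$.

\begin{lemma}\label{one functional}
Let $\varphi \in L$, and let $e \in E$ satisfy $\varphi(e) = \|e\| = 1$. Let $\bar x$ be a tuple with $\|\bar x\| \leq 1$, let $\sigma,\varepsilon > 0$, and let $c \in X$ satisfy $|c|_L < \varepsilon$. Then there are $t,\gamma > 0$ such that for every $\eta > 0$, there is a $c' \in X$ with the following properties:

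(i) $\|c' - c\| \leq 3\varepsilon$.

(ii) $|c'|_L < \eta$.

(iii) If $\psi \in K$ and $\psi(e + tc') \geq \|e + tc'\| - \gamma$, then $\|\psi(\bar x) - \varphi(\bar x)\| < \sigma$.
\end{lemma}

\begin{proof}
Choose $\delta > 0$ so that $|\psi(c)| < \varepsilon$ for all $\psi \in L_\delta$. Let $M = (1 + \|c\|)/\delta$ and $t = 1/M$. Let
$$P_0 = \{(\psi,s) \in K \times \bbR : |s - \psi(c)| \leq \varepsilon \text{ and } |s| \leq M(1 - \|\psi|_E\|)\}.$$
This set is compact, convex, and symmetric. It projects onto $K$, since one can take $s = 0$ when $\psi \in L_\delta$ and $s = \psi(c)$ otherwise. Define $\ell(\psi,s) = \psi(e) + ts$. By the choice of $t$, one has $\ell \leq 1$ on $P_0$.

Choose $\tau$ with $0 < \tau < \min\{1, t\varepsilon, \sigma/4\}$. Let
$$p = ((1-\tau)\varphi,\ \varepsilon) \quad\text{and}\quad A = \ell(p) = 1 - \tau + t\varepsilon > 1.$$
Let $P$ be the convex hull of $P_0 \cup \{p,-p\}$, and let $M_1 = \max\{M,\varepsilon/\tau\}$. The inequalities
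\begin{equation}\label{bounds on P}
|s - \psi(c)| \leq 2\varepsilon \quad\text{and}\quad |s| \leq M_1(1 - \|\psi|_E\|)
\end{equation}
hold on $P_0 \cup \{p,-p\}$. By convexity, they hold on $P$.

Let $\gamma = \sigma(A-1)/16$. Any $(\psi,s) \in P$ has the form $(1-\lambda)p + \lambda q$, where $0 \leq \lambda \leq 1$ and $q$ lies in the convex hull of $P_0 \cup \{-p\}$. Since $\ell(q) \leq 1$, one has $\ell(\psi,s) \leq A - \lambda(A-1)$. So $\ell(\psi,s) \geq A - 2\gamma$ forces $\lambda \leq \sigma/8$. Also $\|\psi(\bar x) - \varphi(\bar x)\| \leq 2\lambda + \tau$. Therefore
\begin{equation}\label{peak}
(\psi,s) \in P \text{ and } \ell(\psi,s) \geq A - 2\gamma \quad\Longrightarrow\quad \|\psi(\bar x) - \varphi(\bar x)\| < \sigma/2.
\end{equation}

Now let $\eta > 0$ be given. Choose $\theta > 0$ so small that
$$\theta < \min\{1/2,\ \sigma/2,\ \eta/M_1\} \quad\text{and}\quad A(1+\theta)^{-2} \geq A - \gamma.$$
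Apply Fact \ref{realization} to $P$, $\theta$, and the span $F$ of $E$, $c$, and $\bar x$. Let $c'$ be the resulting vector. For each $\psi \in K$, there is a $(\psi_1,s) \in P$ with
$$\psi|_F = (1+\theta)\psi_1|_F \quad\text{and}\quad \psi(c') = (1+\theta)s.$$
By (\ref{bounds on P}), $|\psi(c' - c)| \leq 2(1+\theta)\varepsilon \leq 3\varepsilon$. This proves (i). If $\psi \in L$, then (\ref{bounds on P}) also gives $|\psi(c')| \leq M_1\theta < \eta$. This proves (ii).

The inclusion $(1+\theta)^{-1}P_F \subseteq Q$, applied to $p$, shows that $\|e + tc'\| \geq A(1+\theta)^{-1}$. Thus if $\psi$ is as in (iii),
$$\ell(\psi_1,s) = (1+\theta)^{-1}\psi(e + tc') \geq A(1+\theta)^{-2} - \gamma \geq A - 2\gamma.$$
By (\ref{peak}), $\|\psi_1(\bar x) - \varphi(\bar x)\| < \sigma/2$. Since $\|\psi(\bar x) - \psi_1(\bar x)\| \leq \theta < \sigma/2$, this proves (iii).
\end{proof}

\begin{lemma}\label{naming lemma}
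Let $(\varphi_n : n \in \omega)$ be any sequence in $L$. There are $c \in X$, vectors $e_n \in E$, and numbers $t_n > 0$ with the following property. If $\xi_n \in K$ norms $e_n + t_n c$ for each $n$, then $\xi_n(x) - \varphi_n(x) \to 0$ for every $x \in X$.
\end{lemma}

\begin{proof}
Let $(x_n : n \in \omega)$ be dense in the unit ball of $X$. As $E$ is finite dimensional, there are unit vectors $e_n \in E$ with $\varphi_n(e_n) = 1$. Put $c_0 = 0$ and $\varepsilon_0 = 1$.

Suppose $c_n$ and $\varepsilon_n$ have been defined and $|c_n|_L < \varepsilon_n$. Apply Lemma \ref{one functional} to $\varphi_n$, $e_n$, the tuple $(x_0,\dots,x_n)$, $\sigma = 2^{-n}$, $\varepsilon_n$, and $c_n$. This gives $t_n$ and $\gamma_n$. Choose $\varepsilon_{n+1} > 0$ with
$$\varepsilon_{n+1} \leq \varepsilon_n/2 \quad\text{and}\quad 12\, t_n\varepsilon_{n+1} \leq \gamma_n.$$
Let $c_{n+1}$ be the vector $c'$ that the lemma provides for $\eta = \varepsilon_{n+1}$.

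Since $\|c_{n+1} - c_n\| \leq 3\varepsilon_n$, the sequence converges to some $c$, and $\|c - c_{n+1}\| \leq 6\varepsilon_{n+1}$. If $\xi_n$ norms $e_n + t_n c$, then
$$\xi_n(e_n + t_n c_{n+1}) \geq \|e_n + t_n c_{n+1}\| - 2t_n\|c - c_{n+1}\| \geq \|e_n + t_n c_{n+1}\| - \gamma_n.$$
Hence $|\xi_n(x_i) - \varphi_n(x_i)| < 2^{-n}$ for all $i \leq n$. The functionals are uniformly bounded, so the conclusion follows by density.
\end{proof}

\section{Main Results}\label{main results}

\begin{theorem}\label{extension theorem}
A linear isometry $u$ between nonzero finite dimensional subspaces of $\bbG$ extends to a linear autoisometry of $\bbG$ if and only if there is a boundary isomorphism over $u$. For every boundary isomorphism $h$ over $u$, the extension $g$ can be chosen so that $h(\psi) = \psi \circ g$ for all $\psi \in H'$.
\end{theorem}

\begin{proof}
Use the notation of Section \ref{boundaries}. Suppose $g : X \to X'$ is a surjective linear isometry fixing $E$ pointwise. Then $\psi \mapsto \psi \circ g$ is an affine homeomorphism of $K'$ onto $K$ that takes $0$ to $0$ and each $K'_\chi$ onto $K_\chi$. Its restriction to $H'$ is a boundary isomorphism.

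Conversely, let $h$ be a boundary isomorphism. Fix a dense sequence $(w_{2k} : k \in \omega)$ in $X$ and a dense sequence $(w_{2k+1} : k \in \omega)$ in $X'$, in which every term occurs infinitely often. One constructs $2^{-k}$-approximations $(\bar x^k,\bar y^k)$ of length $k$, beginning with the empty tuples.

If $k$ is even, let $\bar x^{k+1} = \bar x^k w_k$. By Lemma \ref{correction}, there is a $\bar y^{k+1}$ such that $(\bar x^{k+1},\bar y^{k+1})$ is a $2^{-(k+1)}$-approximation and $\|y^{k+1}_i - y^k_i\| \leq 6 \cdot 2^{-k}$ for all $i < k$. If $k$ is odd, let $\bar y^{k+1} = \bar y^k w_k$, and obtain $\bar x^{k+1}$ in the same way using $h^{-1}$.

The limits $x_i = \lim_k x^k_i$ and $y_i = \lim_k y^k_i$ exist. For even $i$, one has $\|x_i - w_i\| \leq 6 \cdot 2^{-i}$. For odd $i$, one has $\|y_i - w_i\| \leq 6 \cdot 2^{-i}$. Hence the $x_i$ are dense in $X$ and the $y_i$ are dense in $X'$. Passing to the limit in (\ref{norm estimate}) gives
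$$\Big\|e + \sum_{i<n} t_i x_i\Big\| = \Big\|e + \sum_{i<n} t_i y_i\Big\|$$
for all $n$, all $e \in E$, and all real $t_i$. So there is a surjective linear isometry $g : X \to X'$ which fixes $E$ pointwise and takes each $x_i$ to $y_i$.

Since $\beta(\bar x^k,\bar y^k) \to 0$, one has $h(\psi)(x_i) = \psi(y_i)$ for all $\psi \in L'$ and all $i$. Thus $h(\psi) = \psi \circ g$ on $L'$. Both sides are continuous and affine in $\psi$, so they agree on $H'$.
\end{proof}

The criterion simplifies for polyhedral subspaces. The second part of the next corollary recovers Lusky's theorem on smooth points \cite{Lusky76}, and is closely related to the theorems on faces in \cite{Lusky77} and \cite{Lupini}. For a unit vector $x \in \bbG$, let $N(x)$ be the set of functionals that norm $x$.

\begin{corollary}\label{polyhedral}
If the unit ball of $E$ is a polytope, then (iii) of Definition \ref{boundary isomorphism} follows from (i) and (ii).

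If $x$ and $x'$ are unit vectors of $\bbG$, then a linear autoisometry takes $x$ to $x'$ if and only if $N(x)$ and $N(x')$ are affinely homeomorphic.
\end{corollary}

\begin{proof}
The dual ball of $E$ is also a polytope. Hence if $\chi_n \to \chi$ in this ball, one can write $\chi_n = (1-\lambda_n)\chi + \lambda_n\zeta_n$ with $\|\zeta_n\| \leq 1$, $\lambda_n \in [0,1]$, and $\lambda_n \to 0$. Then $(1-\lambda_n)K_\chi + \lambda_n K_{\zeta_n} \subseteq K_{\chi_n}$, and it follows that $K_{\chi_n} \to K_\chi$. The same holds in $X'$. So (iii) only asks that $h[K'_\chi] = K_\chi$ when $\|\chi\| = 1$, which follows from (i) and (ii).

For the second statement, one direction is clear. Let $f : N(x') \to N(x)$ be an affine homeomorphism, and let $u$ take $x$ to $x'$. Here $H'$ is the convex hull of $N(x') \cup -N(x')$. For $\psi_1,\psi_2 \in N(x')$ and $\lambda \in [0,1]$, put
$$h(\lambda\psi_1 - (1-\lambda)\psi_2) = \lambda f(\psi_1) - (1-\lambda)f(\psi_2).$$
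Evaluation at $x'$ determines $\lambda$. An equality $\lambda\psi_1 - (1-\lambda)\psi_2 = \lambda\psi_3 - (1-\lambda)\psi_4$ is equivalent to $\lambda\psi_1 + (1-\lambda)\psi_4 = \lambda\psi_3 + (1-\lambda)\psi_2$, and this relation is preserved by $f$ and $f^{-1}$. Thus $h$ is a well defined bijection. It is affine, takes $0$ to $0$, satisfies (ii), and is continuous by compactness. Now apply Theorem \ref{extension theorem}.
\end{proof}

\begin{theorem}\label{rank theorem}
If $\bar a$ and $\bar b$ are tuples from $\bbG$ and $\bar a \sim_4 \bar b$, then there is an autoisometry of $\bbG$ taking $\bar a$ to $\bar b$. Hence $\SR(\bbG) \leq 5$.
\end{theorem}

\begin{proof}
One may assume that the tuples are nonempty. Translations are autoisometries, so one may also assume that $a_0 = b_0 = 0$. By Fact \ref{linear combinations}, the assignment $a_i \mapsto b_i$ extends to a linear isometry $u$ between the spans of the two tuples. If these spans are zero, there is nothing to prove. Otherwise, adopt the notation of Section \ref{boundaries}, with $\bar a$ in $X$ and $\bar b$ in $X'$. By Theorem \ref{extension theorem}, it suffices to find a boundary isomorphism over $u$.

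Let $(\varphi_n : n \in \omega)$ be a dense sequence in $L$ in which every term occurs infinitely often. Take $c$, $e_n$, and $t_n$ from Lemma \ref{naming lemma}. Choose $d$ with $\bar a c \sim_3 \bar b d$.

Say that $x \in X$ and $y \in X'$ are \emph{matched} if
$$\|e + sc + tx\| = \|e + sd + ty\| \quad\text{for all } e \in E \text{ and } s,t \in \bbR.$$
By Fact \ref{linear combinations}, $\bar a c x \sim_2 \bar b d y$ implies that $x$ and $y$ are matched. Therefore every $x$ is matched with some $y$, and every $y$ is matched with some $x$. In particular, $\|e + sc\| = \|e + sd\|$ for all $e$ and $s$, so each element of $E$ is matched with itself.

If $x$ and $y$ are matched, then
\begin{equation}\label{same ranges}
\{(\varphi|_E,\varphi(c),\varphi(x)) : \varphi \in K\} = \{(\psi|_E,\psi(d),\psi(y)) : \psi \in K'\},
\end{equation}
because these compact convex sets have the same support function. Consequently,
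\begin{equation}\label{same fibers}
K_\chi(x) = K'_\chi(y) \text{ whenever } \|\chi\| \leq 1, \qquad\text{and hence}\qquad |x|_L = |y|_{L'}.
\end{equation}

For each $n$, choose $\psi_n \in K'$ which norms $e_n + t_n d$. Define
$$R = \{(x,y) \in X \times X' : \varphi_n(x) - \psi_n(y) \to 0\}.$$
This is a linear subspace of $X \times X'$.

Claim 1: Every matched pair belongs to $R$.

Let $x$ and $y$ be matched. By (\ref{same ranges}), there is a $\xi_n \in K$ with $\xi_n|_E = \psi_n|_E$, $\xi_n(c) = \psi_n(d)$, and $\xi_n(x) = \psi_n(y)$. Then
$$\xi_n(e_n + t_n c) = \psi_n(e_n + t_n d) = \|e_n + t_n d\| = \|e_n + t_n c\|.$$
By Lemma \ref{naming lemma}, $\psi_n(y) - \varphi_n(x) = \xi_n(x) - \varphi_n(x) \to 0$. This proves Claim 1. It follows that $R$ projects onto both $X$ and $X'$.

Claim 2: If $(x,y) \in R$, then $|x|_L = |y|_{L'}$.

Choose $x_1$ matched with $y$. By Claim 1, $(x_1,y) \in R$, and so $\varphi_n(x - x_1) \to 0$. The sequence $(\varphi_n)$ is dense in $L$ and repeats each term infinitely often. Hence $x - x_1$ vanishes on $L$. By (\ref{same fibers}), $|x|_L = |x_1|_L = |y|_{L'}$. This proves Claim 2.

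Since $L$ is symmetric, the bipolar theorem shows that $H$ is the set of linear functionals $\varphi$ on $X$ such that $|\varphi(x)| \leq |x|_L$ for all $x$. The set $H'$ has the corresponding description. For $\psi \in H'$, define $h(\psi)$ by
$$h(\psi)(x) = \psi(y) \quad\text{whenever } (x,y) \in R.$$
If $(x,y)$ and $(x,y_1)$ both belong to $R$, then $(0,y - y_1) \in R$, so $|y - y_1|_{L'} = 0$ by Claim 2. Thus $h(\psi)$ is well defined. It is linear because $R$ is a linear subspace, and it belongs to $H$ by Claim 2. The map $h$ is affine and weak$^*$ continuous, and $h(0) = 0$. Exchanging the two coordinates of $R$ in this definition gives the inverse of $h$. So (i) of Definition \ref{boundary isomorphism} holds. Since $(e,e) \in R$ for all $e \in E$, (ii) holds as well.

For (iii), suppose $\|\chi_n\| \to 1$, $K_{\chi_n} \to C$, and $K'_{\chi_n} \to C'$. Let $x \in X$, and let $y$ be matched with $x$. By (\ref{same fibers}) and Claim 1,
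$$C(x) = \lim_n K_{\chi_n}(x) = \lim_n K'_{\chi_n}(y) = C'(y) = h[C'](x).$$
The sets $C$ and $h[C']$ are weak$^*$ compact and convex, and $x$ was arbitrary. By the Hahn-Banach separation theorem, $C = h[C']$. Thus $h$ is a boundary isomorphism, and the first assertion is proved.

It follows that $\SR(\bar a,\bar b)$ is always either at most $4$ or equal to $\infty$. Hence $\SR(\bar a) \leq 4$ for every $\bar a$, and $\SR(\bbG) \leq 5$.
\end{proof}

\begin{remark}\label{not borel}
The finite bound holds even though the orbit equivalence relation is not Borel. This observation uses two known results that were not needed above. First, every metrizable Choquet simplex is affinely homeomorphic to a closed proper face of the dual ball of $\bbG$ (see \cite{Lusky77} and \cite{Lupini}), and every such face is $N(x)$ for some unit vector $x$, by the selection theorem of \cite{LL}. Second, affine homeomorphism of metrizable Choquet simplices is an analytic relation which is not Borel \cite{Sabok}.

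By Corollary \ref{polyhedral}, two simplices fail to be affinely homeomorphic exactly when they are affinely homeomorphic to $N(x)$ and $N(x')$ for some unit vectors $x$ and $x'$ in different orbits of the linear isometry group. If the orbit equivalence relation on the unit sphere were Borel, this condition would be analytic. Affine homeomorphism would then be Borel by Souslin's theorem. So the orbit equivalence relation is not Borel, and by Theorem \ref{rank theorem} and the Mazur-Ulam theorem, neither is the relation $\sim_4$ on pairs from $\bbG$.
\end{remark}

\end{document}
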